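\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,array,tikz}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eb}{\mathsf b}
\newcommand{\ec}{\mathsf c}
\newcommand{\et}{\mathsf t}
\newcommand{\eu}{\mathsf u}
\newcommand{\ev}{\mathsf v}
\renewcommand{\arraystretch}{1.25}
\title{Peeling sequences: a twisted six-block construction\\ with base below $4.4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $g(S)$ count the orders in which a planar point set $S$ can be
dismantled by deleting one convex-hull vertex at a time, and let $g(n)$ be
the least value of $g(S)$ for $n$ points in general position. Simon
recently proved $g(n)=O(6.57^n)$ and showed that the three-block
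construction behind this bound cannot give a base below $5.22$. We prove
$g(n)=O(4.4^n)$ with a different construction. It consists of six flat
blocks resembling Koch chains, with the three inner blocks turned away
from the radial direction. We determine its exponential growth rate
exactly: it is $3\cdot5^{3/8}(3/8)^{9/40}=4.3993\ldots$. The optimal base
for $g(n)$ is not determined here.
\end{abstract}

\noindent\textbf{Keywords.} Peeling sequences; convex hull; Koch chains;
Kraft inequality.\\
\textbf{2020 Mathematics Subject Classification.} 52C35, 05A16.

\section{Introduction}
Let $S$ be a finite set in the plane in general position, that is, without
three collinear points. Delete a vertex of its convex hull, and repeat
until nothing is left. The resulting order of the points is a
\emph{peeling sequence} of $S$. We denote the number of peeling sequences
by $g(S)$, and its minimum over all $n$-point sets in general position by
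$g(n)$. All steps but the last two offer at least three choices, so
$g(n)=\Omega(3^n)$.

Dumitrescu~\cite{Dum22} asked for the order of magnitude of $g(n)$ and
proved $g(n)\le2^{O(n\log\log n)}$. The first exponential bound,
$O(12.29^n)$, is due to Dumitrescu and T\'oth~\cite{DT25}. Their sets
consist of three flattened copies of a smaller set, placed along three
rays. Sharper analyses of this construction lowered the base to $9.78$
(Simon~\cite{Simon26}) and to $8+o(1)$ (Hisatsuga, Johnston and
Miyazaki~\cite{HJM26}). Simon~\cite{SimonDir} then oriented the three
copies and recorded the side from which each of them is peeled. He obtained
\[
 \limsup_{n\to\infty}g(n)^{1/n}\le\frac{9+\sqrt{17}}2<6.562.
\]
He also proved that his sets have at least $5.22^n$ peeling sequences when
$n$ is a large power of three. To go below $5.22$, one has to change the
sets.

We make two changes. First, our blocks come from a binary recursion. They
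are variants of the Koch chains introduced by Rutschmann and
Wettstein~\cite{RW23} to obtain many triangulations. Such a block has few
peeling sequences from one side, and many more from the other. Second,
each of the three arms consists of an outer and an inner block, and the
inner block is turned so that its axis cuts the next arm in two. The
expensive side of an inner block is then inaccessible until both other
inner blocks have disappeared.

The counting framework comes from earlier work. We use the simplified
peeling sequences of~\cite{DT25}, the weighted Kraft inequality as
in~\cite{HJM26}, and the deletion commands, command strings and block
weights of~\cite{SimonDir}. Everything we need is proved below.

\begin{theorem}\label{thm:main}
Let $\gamma=5\,(3/8)^{3/5}$ and $\beta=3\gamma^{3/8}=4.3993\ldots$. For
$n\ge24$ there are $n$-point sets $P_n$ in general position with
\[
 g(n)\le g(P_n)\le\beta^n\exp\bigl(O(\sqrt n)\bigr).
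\]
In particular, $g(n)=O(4.4^n)$.
\end{theorem}

The base in this estimate is exact for our sets.

\begin{theorem}\label{thm:lower}
The sets $P_n$ satisfy $\lim_{n\to\infty}g(P_n)^{1/n}=\beta$.
\end{theorem}

Theorem~\ref{thm:main} is proved in
Sections~\ref{sec:construction}--\ref{sec:weights}, apart from the
coordinates of the six blocks, which are checked in
Appendix~\ref{sec:coordinates}. Theorem~\ref{thm:lower} is proved in
Section~\ref{sec:lower}. Logarithms are natural, and all decimals in the
tables are rounded up.

\section{The construction and its deletion commands}\label{sec:construction}
We use the five commands of~\cite{SimonDir}, which apply to sets with
distinct first coordinates. Command $A$ allows any hull vertex to be
deleted. Commands $B$ and $C$ allow any vertex of the upper and of the
lower hull, respectively, including the two ends. The \emph{endpoint
commands} $E_-$ and $E_+$ allow only the leftmost and only the rightmost
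point, respectively.

Our sets are unions of affine copies of smaller sets, called
\emph{blocks}. A block \emph{inherits} a command if its currently deletable
points are exactly those allowed by that command, applied to the remaining
points of the block in its own coordinates.

\subsection{Joining two blocks}
Let $X,Y$ be nonempty sets in general position, each with distinct first
coordinates. For a sufficiently small $\varepsilon>0$, let $X\vee Y$ be the
union of the images of $X$ and $Y$ under the respective maps
\[
 (x,y)\mapsto(-1+\varepsilon x,\ 1-\varepsilon x-\varepsilon^2y),
 \qquad
 (x,y)\mapsto(1-\varepsilon x,\ 1-\varepsilon x-\varepsilon^2y).
\]
Thus the blocks lie upside down on the two strokes of a letter V, with
their own left ends pointing outwards. The union is again in general
position and has distinct first coordinates.

\begin{lemma}\label{lem:join}
After arbitrary deletions from $X\vee Y$, the blocks inherit the following
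commands, where a dash means that no point of the block can be deleted.
\[
\begin{array}{c|ccccc}
 \text{nonempty blocks}&A&B&C&E_-&E_+\\\hline
 X,Y&(B,B)&(E_-,E_-)&(B,B)&(E_-,-)&(-,E_-)\\
 X&A&C&B&E_-&E_+\\
 Y&A&C&B&E_+&E_-
\end{array}
\]
\end{lemma}

\begin{proof}
Segments within $X$, between the blocks, and within $Y$ have slopes close
to $-1$, $0$ and $1$, respectively. Suppose that both blocks are nonempty.
Slopes decrease along the upper hull, so this hull is a single segment. The
lower hulls of the two images, joined by one segment, form a convex chain,
which is the lower hull of the union. All entries now follow, since both
maps exchange upper and lower hulls, and only the second reverses the
left-to-right order.
\end{proof}

Let $T_1$ be a single point, and put
\[
 T_n=T_{\lceil n/2\rceil}\vee T_{\lfloor n/2\rfloor}\quad(n\ge2),
 \qquad
 U_n=T_{\lceil 2n/3\rceil}\vee T_{\lfloor n/3\rfloor}\quad(n\ge3).
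\]
The first recursion is that of the Koch chain~\cite{RW23}, except that the
two halves do not share a point.

\subsection{The six blocks}
The set $P_n$ has three \emph{inner blocks} $I_0,I_1,I_2$, which are copies
of $T_{\lfloor n/8\rfloor}$. The other points are divided as equally as
possible among three \emph{outer blocks} $O_0,O_1,O_2$, each a copy of some
$U_m$ with $m=5n/24+O(1)$. Indices are taken modulo $3$, and $O_i\cup I_i$
is called \emph{arm $i$}. Figure~\ref{fig:six} shows the arrangement. Each
block is short and very close to a line, its \emph{axis}. In the
coordinates of a given block, the other five lie as follows:
\begin{equation}\label{eq:sides}
\begin{array}{c|c|c}
 \text{block}&\text{above its axis}&\text{below its axis}\\\hline
 O_i&O_{i+1},\ I_{i+1}&I_i,\ O_{i-1},\ I_{i-1}\\
 I_i&O_i,\ O_{i+1}&I_{i+1},\ O_{i-1},\ I_{i-1}
\end{array}
\end{equation}

\begin{figure}[htbp]
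\centering
\begin{tikzpicture}[x={(0.36cm,0cm)},y={(-0.18cm,0.312cm)}]
 \draw[dashed,black!50] (-6,0)--(12,0);
 \draw[dashed,black!50] (2.7,-4.5)--(-0.5,11.5);
 \draw[line width=1.8pt] (9.3,0)--(10.7,0);
 \draw[line width=1.8pt] (0,9.5)--(0,10.7);
 \draw[line width=1.8pt] (-9.3,-9.3)--(-10.7,-10.7);
 \draw[line width=1.8pt,blue!65!black] (2.15,-1.75)--(1.85,-0.25);
 \draw[line width=1.8pt,blue!65!black] (1.2,3.24)--(0.25,2.1);
 \draw[line width=1.8pt,blue!65!black] (-3.7,-2.117)--(-2.3,-1.883);
 \node[above] at (10,0) {$O_0$};
 \node[right=3pt] at (0,10) {$O_1$};
 \node[right=3pt] at (-10,-10) {$O_2$};
 \node[right=3pt] at (2,-1) {$I_0$};
 \node[left=6pt] at (1,3) {$I_1$};
 \node[below left] at (-3,-2) {$I_2$};
\end{tikzpicture}
\caption{A sketch of $P_n$ with the axes of $O_0$ and $I_0$. The axis of
$I_0$ separates $O_1$ from $I_1$.}
\label{fig:six}
\end{figure}

\begin{lemma}\label{lem:six}
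The six blocks can be placed so that $P_n$ is in general position and the
following rules hold under command $A$, after arbitrary deletions.

A block that is the only one left inherits $A$. Otherwise it inherits $B$
if all blocks above it in \eqref{eq:sides} are empty, and $C$ if all blocks
below it are empty. When there are nonempty blocks on both sides,
\begin{itemize}
\item $O_i$ inherits $E_-$;
\item $I_i$ inherits $E_-$ if $O_i$ or arm $i-1$ is empty, inherits $E_+$
if arm $i+1$ is empty, and has no deletable point otherwise.
\end{itemize}
\end{lemma}

The proof is given in Appendix~\ref{sec:coordinates}.

\section{Command strings and rates}\label{sec:strings}
A \emph{command string with side $D\in\{B,C\}$} is a word $w=E^pD^qA^k$,
where $E\in\{E_-,E_+\}$ and $p,q,k\ge0$. If $q=0$, either side may be
assigned to it. For a set $Z$ of $p+q+k$ points, let $F(Z;w)$ be the number
of peeling sequences whose $j$th deletion obeys the $j$th command of $w$
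for all $j$. The string \emph{inherited} by a block lists the commands it
inherits at the moments when its own points are deleted.

In a peeling of $P_n$, every inherited string has this form. Indeed, once
one side of a block is empty, its command does not change until it is
alone. Moreover, the conditions for $E_-$ and for $E_+$ in
Lemma~\ref{lem:six} together imply that one side of $I_i$ is empty, so only
one sign occurs.

A triple of positive \emph{rates} $r=(e,d,a)$ assigns $e$ to endpoint
commands, $d$ to $B$ and $C$, and $a$ to $A$. We write $r(w)=e^pd^qa^k$.
The next lemma is the prefix-tree argument of~\cite{HJM26,SimonDir}.

\begin{lemma}\label{lem:kraft}
Let $Z$ be $X\vee Y$ or $P_n$, with blocks $Z_i$, and let $\mathcal C$ be a
class of peeling sequences of $Z$ obeying a string $w$, where $w=A^n$ in
the case of $P_n$. Fix rates $r$ for $Z$, rates $r_i$ for $Z_i$, and
numbers $M_i$. Assume the following.
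\begin{enumerate}
\item[(a)] At every step of every member of $\mathcal C$, the rates of the
commands inherited by the blocks add up to at most the rate of the current
command of $w$.
\item[(b)] For every $i$ and $w_i$, the members of $\mathcal C$ in which
$Z_i$ inherits $w_i$ induce at most $M_i\,r_i(w_i)$ different orders on
$Z_i$.
\end{enumerate}
Then $|\mathcal C|\le r(w)\prod_iM_i$.
\end{lemma}

\begin{proof}
Replacing each point of a peeling sequence by the name of its block gives
its \emph{simplified sequence} $\pi$. This word determines which blocks are
nonempty at each step, and hence the inherited strings $w_i(\pi)$. By (b),
\[
 |\mathcal C|\le\Bigl(\prod_iM_i\Bigr)\sum_\pi\prod_ir_i(w_i(\pi)),
\]
where $\pi$ runs over the simplified sequences of members of $\mathcal C$.
Form the tree of their prefixes. Label an edge by the rate of the inherited
command used on it, divided by the rate of the current command of $w$. By
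(a), the labels leaving a node have sum at most $1$. Thus the products of
labels along all root-to-leaf paths have sum at most $1$, which says that
the sum over $\pi$ is at most $r(w)$.
\end{proof}

An \emph{estimate for $T$ on side $D$}, with rates $r$ and \emph{cost}
$\ell$, is the assertion that
\begin{equation}\label{eq:estimate}
 F(T_n;w)\le r(w)\exp\bigl(\ell n+O(\sqrt n)\bigr)
\end{equation}
uniformly over all strings $w$ of length $n$ with side $D$. Estimates for
$U$ are defined in the same way, using only strings with $E=E_-$.

Increasing a rate preserves an estimate. If $\mathsf s$ is an estimate and
$\lambda>0$, then $\lambda\mathsf s$ denotes the equivalent estimate with
rates $\lambda r$ and cost $\ell-\log\lambda$. A block that inherits only
endpoint commands is called \emph{forced}. It has just one possible order,
so we may give it any endpoint rate $x$, at cost $-\log x$ and with no
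error term.

\section{The recursive counting argument}\label{sec:recursion}
\subsection{Five classes for a join}
Consider the peeling sequences of $X\vee Y$ obeying $E_-^pD^qA^k$. For
$E_+$, exchange $X$ and $Y$ in what follows. Give the join the rates
$(e,d,a)$ with $d\le a$. Give $X$ and $Y$ the rates $(e_1,d_1,a_1)$ and
$(e_2,d_2,a_2)$, with $d_i\le d$ and $a_i\le a$. We divide the sequences
into three classes if $D=B$, and into two if $D=C$.
\begin{center}\small
\begin{tabular}{cc|l|cc|l}
class&$D$&description&$X$&$Y$&conditions\\\hline
(i)&$B$&$X$ is emptied first, within $p+q$ steps&forced&$C$&
 $e_1,e_2\le e$, \ $e_1+e_2\le d$\\
(ii)&$B$&$Y$ is emptied first, within $p+q$ steps&$C$&forced&
 $e_1\le e$, \ $e_1+e_2\le d$\\
(iii)&$B$&both blocks survive $p+q$ steps&$B$&$B$&
 as in (ii), and $d_1+d_2\le a$\\
(iv)&$C$&$X$ is emptied within $p$ steps&forced&$B$&$e_1,e_2\le e$\\
(v)&$C$&$X$ survives $p$ steps&$B$&$B$&$e_1\le e$, \ $d_1+d_2\le d$
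\end{tabular}
\end{center}
By Lemma~\ref{lem:join}, each block inherits a command string with the
side shown, and the listed conditions give hypothesis (a) of
Lemma~\ref{lem:kraft}. Note that in class (i) the endpoint commands of $Y$
are all $E_+$ if $X$ is emptied within $p$ steps, and all $E_-$ otherwise.
In class (v), $Y$ inherits no endpoint command, so $e_2$ is unrestricted.

If $X$ holds a fraction $\theta$ of the points, up to rounding, and the
blocks have costs $\ell_1,\ell_2$, then Lemma~\ref{lem:kraft} gives the
class the cost $\theta\ell_1+(1-\theta)\ell_2$. Here $\theta=1/2$ for $T_n$
and $\theta=2/3$ for $U_n$.

\subsection{The basic estimates}
Put $G=\log\gamma=1.020940\ldots$.

\begin{lemma}\label{lem:basic}
The following estimates hold for $T$, where $2/5\le e\le1/2$ in the third
row.
\[
\begin{array}{c|c|c|l|c}
 \text{name}&\text{side}&\text{rates}&\text{cost}&\text{value}\\\hline
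 \eb_1&B&(\frac45,1,3)&G&1.020941\\
 \eb_2&B&(\frac35,1,3)&\frac12G+\frac12\log\frac{10}3&1.112457\\
 \eb_3(e)&B&(e,1,2)&\frac12G+\frac12\log\frac2e&\\
 \eb_4&B&(\frac13,1,2)&\frac12G+\frac14\log\frac{1296}{35}&1.413393\\
 \ec_1&C&(\frac25,1,2)&G+\log2&1.714088\\
 \ec_2&C&(\frac13,1,2)&G+\frac12\log\frac{144}{35}&1.728174\\
 \ec_3&C&(\frac15,1,2)&2G-\log\frac54&1.818738
\end{array}
\]
\end{lemma}

\begin{proof}
We prove the estimates together, by induction. For the two halves of $T_n$
we make the following choices, where a bare number is the rate of the
forced half.
\[
\begin{array}{c|c|c}
 &\text{classes (i), (ii)}&\text{class (iii)}\\\hline
 \eb_1&\frac45,\ \ec_3&\frac32\eb_4,\ \frac32\eb_4\\
 \eb_2&\frac35,\ \ec_1&\frac32\eb_4,\ \frac32\eb_4\\
 \eb_3(e)&e,\ \ec_1&\eb_3(e),\ \eb_3(e)\\
 \eb_4&\frac13,\ \ec_2&\eb_4,\ \eb_4
\end{array}
\qquad\qquad
\begin{array}{c|c}
 &\text{class (v)}\\\hline
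 \ec_1&\frac12\eb_1,\ \frac12\eb_1\\
 \ec_2&\frac5{12}\eb_1,\ \frac7{12}\eb_1\\
 \ec_3&\frac13\eb_2,\ \frac23\eb_1
\end{array}
\]
Each choice satisfies the conditions of its class. The cost of
$\frac32\eb_4$ is below $1.008$, hence below the costs of $\eb_1$ and
$\eb_2$. In every other entry, the mean of the two costs equals the claimed
cost. For $\ec_3$ this is the identity
\[
 \tfrac34G+\tfrac14\log\tfrac{10}3+\tfrac12\log\tfrac92=2G-\log\tfrac54,
\]
which is equivalent to $\gamma^5=5^53^3/2^9$. The other equalities are
immediate.

In class (iv), put $x=\min\{e,d/3,a/6\}$. Give $X$ the rate $x$, and use
for $Y$ the estimate $3x\,\eb_4$, whose rates are $(x,3x,6x)$. For any
$\theta\ge1/2$, the cost of the class is at most
\begin{equation}\label{eq:overflow}
 -\log x+\tfrac12(1.413393-\log3)<-\log x+0.1574.
\end{equation}
This is below $1.26$ for $\ec_1,\ec_2$ and below $1.77$ for $\ec_3$, as
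required.

It remains to control the error term. Call
$\max\{0,\log(F(T_n;w)/r(w))-\ell n\}$ the \emph{excess}; scaling an
estimate does not change it. Let $\Delta(h)$ be its supremum over the
listed estimates, all $n\le2^h$, and all strings with the appropriate side.
Define $\Delta_B(h)$ and $\Delta_C(h)$ likewise, using only the indicated
side and only strings without $A$. For such strings class (iii) is empty,
and neither half inherits $A$. Therefore
\[
 \Delta_B(h)\le\Delta_C(h-1)+O(1),\qquad
 \Delta_C(h)\le2\Delta_B(h-1)+O(1),
\]
where $O(1)$ covers the number of classes and the rounding of $n/2$. Hence
both quantities are $O(2^{h/2})$. For an arbitrary string, only the half
emptied last can inherit $A$. Thus $\Delta(h)\le\Delta(h-1)+O(2^{h/2})$,
and $\Delta(h)=O(2^{h/2})$. This proves \eqref{eq:estimate}.
\end{proof}

\subsection{Estimates for the inner and outer blocks}
From now on the third rate of each new estimate is $1$, and we display only
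$(e,d)$. A star means that an estimate is claimed only for strings without
$A$, so that the third rate plays no role.

A peeling sequence of $U_n$ obeying a string with side $B$ has \emph{type
$2$} if it belongs to class (ii), and \emph{type $1$} otherwise. We
estimate the two types separately, because type $2$ admits a much smaller
endpoint rate.

\begin{lemma}\label{lem:blocks}
The estimates on the left hold for $T$, and those on the right hold for
$U$.
\[
\begin{array}{c|c|c|c}
 \text{name}&\text{side}&(e,d)&\text{cost}\\\hline
 \et_1&B&(\frac4{15},\frac13)&2.1196\\
 \et_2^*&B&(\frac13,\frac5{12})&1.8965\\
 \et_3^*&B&(\frac{11}{25},\frac{11}{20})&1.6188\\
 \et_4&B&(\frac14,\frac12)&1.8968\\
 \et_5^*&B&(\frac{37}{120},\frac{17}{24})&1.6178\\
 \et_6&B&(\frac16,\frac12)&2.1066\\
 \et_7&C&(\frac1{10},\frac12)&2.5119\\
 \et_8&C&(\frac18,\frac7{12})&2.3548\\
 \et_9&C&(\frac19,\frac23)&2.3547
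\end{array}
\qquad
\begin{array}{c|c|c|c|c}
 \text{name}&\text{side}&\text{type}&(e,d)&\text{cost}\\\hline
 \eu_1&C&&(\frac1{12},\frac12)&2.6689\\
 \eu_2&C&&(\frac5{54},\frac59)&2.5636\\
 \eu_3&C&&(\frac19,\frac23)&2.3812\\
 \ev_1&B&1&(\frac16,\frac5{12})&2.0577\\
 &&2&(\frac1{12},\frac5{12})&2.1624\\
 \ev_2&B&1&(\frac16,\frac13)&2.1321\\
 &&2&(\frac1{15},\frac13)&2.3855\\
 \ev_3^*&B&1&(\frac6{25},\frac25)&1.8283\\
 &&2&(\frac2{25},\frac25)&2.2032\\
 \ev_4&B&\text{both}&(\frac16,\frac5{12})&2.1624\\
 \ev_5^*&B&\text{both}&(\frac15,\frac12)&1.9801
\end{array}
\]
\end{lemma}

\begin{proof}
The first seven estimates for $T$ are, in order,
\[
 \tfrac13\eb_1,\quad\tfrac5{12}\eb_1,\quad\tfrac{11}{20}\eb_1,\quad
 \tfrac12\eb_3(\tfrac12),\quad\tfrac{17}{24}\eb_3(\tfrac{37}{85}),\quad
 \tfrac12\eb_4,\quad\tfrac12\ec_3.
\]
For $\et_8$, use $\frac14\eb_3(\frac12)$ and $\frac13\eb_1$ in class (v),
at cost at most $2.3548$. For $\et_9$, use $\frac13\eb_4$ and
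$\frac13\eb_1$, at cost at most $2.3158$. By \eqref{eq:overflow}, class
(iv) costs at most $\log8+0.1574<2.24$ and $\log9+0.1574<2.3547$,
respectively.

For $U$ we have $\theta=2/3$. The rates of $\eu_1,\eu_2,\eu_3$ have the
form $(d/6,d)$ with $d\le2/3$. In class (v), the estimates $\frac d2\eb_4$
and $\frac d2\eb_1$ give a cost of at most $1.975723-\log d$, which yields
the three stated values. Class (iv) costs at most
$\log6+0.1574-\log d<1.95-\log d$.

The rates for type $2$ have the form $(d/5,d)$ with $d\le1/2$. Use
$d\,\ec_3$ for $X$, and the rate $4d/5$ for the forced block $Y$. The cost
is
\[
 \tfrac23\bigl(2G-\log\tfrac54\bigr)+\tfrac13\log\tfrac54-\log d
 <1.286873-\log d,
\]
which yields the three stated values. For type $1$ we choose as follows.
\[
\begin{array}{c|cc|cc}
 &\text{class (i)}&\text{cost}&\text{class (iii)}&\text{cost}\\\hline
 \ev_1&\frac16,\ \frac5{12}\ec_1&2.0577&\et_6,\ \et_4&2.0367\\
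 \ev_2&\frac16,\ \frac13\ec_1&2.1321&\et_6,\ \et_6&2.1066\\
 \ev_3^*&\frac6{25},\ \frac25\ec_1&1.8283&\text{empty}&
\end{array}
\]
Finally, $\ev_4$ follows by adding the two bounds in $\ev_1$, and $\ev_5^*$
is $\frac65\ev_4$.
\end{proof}

\section{The weight argument for six blocks}\label{sec:weights}
We now prove Theorem~\ref{thm:main}. The rules of Lemma~\ref{lem:six} are
invariant under a cyclic shift of the indices. At the price of a factor
$3$, we may therefore count only the peeling sequences of $P_n$ in which
arm $0$ is the first arm to be emptied.

The \emph{first phase} lasts until arm $0$ is empty. During this phase,
each arm has exactly one block with deletable points. This is $O_i$, with
command $E_-$, as long as $O_i$ is nonempty. Afterwards it is $I_i$, with
command $E_-$ if $O_{i+1}$ is nonempty, and with command $B$ otherwise. In
particular, $I_1$ and $I_2$ survive the first phase.

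In the \emph{second phase}, there are eleven possible states with at least
two nonempty blocks. Lemma~\ref{lem:six} gives the following commands,
where $E$ is an endpoint command and a dot marks an empty block.
\begin{equation}\label{eq:states}
\begin{array}{c|ccccccccccc}
 &S_1&S_2&S_3&S_4&S_5&S_6&S_7&S_8&S_9&S_{10}&S_{11}\\\hline
 O_1&E&\cdot&C&E&E&B&C&C&\cdot&\cdot&\cdot\\
 I_1&E&E&\cdot&C&E&C&\cdot&\cdot&B&C&\cdot\\
 I_2&E&E&E&\cdot&B&\cdot&B&\cdot&B&\cdot&C\\
 O_2&B&B&B&B&\cdot&\cdot&\cdot&B&\cdot&B&B
\end{array}
\end{equation}

We distinguish twelve cases by the order in which blocks are emptied. They
are specified by the second column of Table~\ref{tab:cases}, which is read
as follows.
\begin{itemize}
\item In cases 1--3, $O_2$ is emptied in the first phase. The column names
the first of $O_1,I_1,I_2$ to be emptied.
\item In cases 4--6, $O_1$ is emptied in the first phase and $O_2$ is not.
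The column names the first of $O_2,I_1,I_2$ to be emptied.
\item In cases 7--12, both $O_1$ and $O_2$ survive the first phase. The
column names, in order, the first two blocks emptied in the second phase.
Each of the twelve ordered pairs appears once.
\end{itemize}

\begin{table}[htbp]
\centering\small
$\begin{array}{r|l|cccccc|l}
 &\text{emptied}&O_0&I_0&O_1&I_1&I_2&O_2&\Lambda\\\hline
 1&O_1&\frac13&\et_1&\frac13&\et_1&\et_1&\frac13&3\log3+\frac98G\\
 2&I_1&\frac12&\frac12&\eu_3&\frac12&\et_1&\frac13&3.923\\
 3&I_2&\frac5{12}&\frac5{12}&\ev_4&\et_8&\et_2^*&\frac5{12}&4.369\\\hline
 4&O_2&\frac{11}{25}&\et_3^*&\frac9{25}&\et_4&\et_4&\ev_5^*&4.419\\
 5&I_1&\frac5{12}&\et_2^*&\frac5{12}&\frac5{12}&\et_8&\ev_4&4.369\\
 6&I_2&\frac5{12}&\et_2^*&\frac5{12}&\et_8&\frac5{12}&\ev_4&4.369\\\hline
 7&O_1O_2,\ O_2O_1&x&x&\frac14&\et_6&\et_6&\ev_4&
   4.337\ (x=\frac7{12})\\
 8&I_1O_2,\ O_2I_1&x&x&\eu_1&\frac5{12}&\et_6&\ev_2&
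   4.407\ (\frac34),\ 4.440\ (\frac{17}{20})\\
 9&I_1O_1,\ O_1I_1,\ I_1I_2&x&x&\eu_2&\frac{25}{54}&\et_9&\ev_2&
   4.407\ (\frac{20}{27}),\ 4.439\ (\frac{227}{270})\\
 10&I_2O_1,\ O_1I_2,\ I_2I_1&x&x&\eu_3&\et_7&\frac{41}{90}&\ev_2&
   4.384\ (\frac{13}{18}),\ 4.412\ (\frac{37}{45})\\
 11&I_2O_2&x&x&\ev_4&\et_7&\frac25&\ev_2&
   4.376\ (\frac23),\ 4.394\ (\frac{23}{30})\\
 12&O_2I_2&x&x&\ev_1&\et_8&\et_5^*&\ev_3^*&
   4.441\ (\frac{89}{150}),\ 4.437\ (\frac{113}{150}),\\
 &&&&&&&&4.375\ (\frac{203}{300}),\ 4.397\ (\frac{251}{300})
\end{array}$
\caption{The estimates used for the six blocks. A bare number, or $x$, is
the rate of a forced block. Values of $x$ are given in parentheses. In
cases 8--11, the two values of $\Lambda$ belong to types $1$ and $2$ on
$O_2$. In case 12, the four values belong to types
$(1,1),(1,2),(2,1),(2,2)$ on $(O_1,O_2)$.}
\label{tab:cases}
\end{table}

Table~\ref{tab:cases} assigns an estimate to each block. Where it uses
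$\ev_1$, $\ev_2$ or $\ev_3^*$, we subdivide the case by the type of the
sequence induced on that block. In cases 7--12, both blocks of arm $0$ are
forced, and their rate $x$ is $1$ minus the endpoint rates of $O_1$ and
$O_2$. We apply Lemma~\ref{lem:kraft} to each resulting class, giving the
main command $A$ the rate $1$.

\paragraph{Hypothesis (a) in the first phase.}
In cases 7--12, the three rates add up to $1$ by the definition of $x$. In
case 1, each is at most $\frac13$. Taking the largest rate on each arm
gives $\frac12+\frac19+\frac13<1$ in case 2, and
$\frac5{12}+\frac5{12}+\frac16=1$ in cases 3, 5 and 6. In case 4, the sum
is $\frac{11}{25}+\frac9{25}+\frac15=1$ while $O_1$ is nonempty, and at
most $\frac{11}{20}+\frac14+\frac15=1$ afterwards.

\paragraph{Hypothesis (a) in the second phase.}
A block that is alone has rate $1$. The other states occurring in each
case, with their sums of rates, are listed below. Every sum is at most $1$.
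{\small
\[
\begin{array}{r|llll}
 1&S_5:\frac13+\frac4{15}+\frac13&S_9:\frac13+\frac13\\
 2&S_5:\frac19+\frac12+\frac13&S_7:\frac23+\frac13\\
 3&S_5:\frac16+\frac18+\frac5{12}&S_6:\frac5{12}+\frac7{12}\\
 4&S_2:\frac14+\frac14+\frac12&S_9:\frac12+\frac12\\
 5&S_2:\frac5{12}+\frac18+\frac5{12}&S_{11}:\frac7{12}+\frac5{12}\\
 6&S_2:\frac18+\frac5{12}+\frac5{12}&S_{10}:\frac7{12}+\frac5{12}\\
 7&S_1:\frac14+\frac16+\frac16+\frac5{12}&S_5:\frac14+\frac16+\frac12&
   S_9:\frac12+\frac12\\
 8&S_1:\frac1{12}+\frac5{12}+\frac16+\frac13&S_3:\frac12+\frac16+\frac13&
   S_5:\frac1{12}+\frac5{12}+\frac12&S_7:\frac12+\frac12\\
 9&S_1:\frac5{54}+\frac{25}{54}+\frac19+\frac13&S_3:\frac59+\frac19+\frac13&
   S_8:\frac59+\frac13&S_{11}:\frac23+\frac13\\
 10&S_1:\frac19+\frac1{10}+\frac{41}{90}+\frac13&S_4:\frac19+\frac12+\frac13&
   S_8:\frac23+\frac13&S_{10}:\frac12+\frac13\\
 11&S_1:\frac16+\frac1{10}+\frac25+\frac13&S_4:\frac16+\frac12+\frac13&
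   S_6:\frac5{12}+\frac12\\
 12&S_1:\frac16+\frac18+\frac{37}{120}+\frac25&
   S_5:\frac16+\frac18+\frac{17}{24}&S_6:\frac5{12}+\frac7{12}
\end{array}
\]}%
State $S_2$ can also occur in cases 7, 9 and 10, where its sum is part of
the sum for $S_1$. In case 12 we used the larger of the two endpoint rates
of $O_1$.

\paragraph{Hypothesis (b).}
Compare the states just listed with \eqref{eq:states} and with the rules of
the first phase. In each case, a block marked as forced inherits only
endpoint commands, and every other block inherits a string with the side of
its estimate. A block with a starred estimate is never emptied last, so it
does not inherit $A$. Thus Lemma~\ref{lem:blocks} gives (b) with
$M_i=\exp(\ell_i|Z_i|+O(\sqrt n))$, where $\ell_i$ is the cost of the block
$Z_i$.

\medskip
The outer blocks have $5n/24+O(1)$ points each, and the inner blocks have
$3n/24+O(1)$. By Lemma~\ref{lem:kraft}, each class therefore contains at
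most $\exp(\Lambda n/3+O(\sqrt n))$ sequences, where
\begin{equation}\label{eq:Lambda}
 \Lambda=\frac58\sum_{i=0}^2\operatorname{cost}(O_i)
        +\frac38\sum_{i=0}^2\operatorname{cost}(I_i).
\end{equation}
The last column of Table~\ref{tab:cases} evaluates this expression. For
example, case 12 with types $(1,1)$ gives
\[
 \Lambda\le\log\tfrac{150}{89}+\tfrac58(2.0577+1.8283)
 +\tfrac38(2.3548+1.6178)<4.441.
\]
In case 1 we use the exact cost $G+\log3$ of $\et_1$, and obtain
\[
 \Lambda=3\log3+\tfrac98G=3\log\beta=4.4443\ldots.
\]
All other values are at most $4.441$. Since the number of classes is
bounded, $g(P_n)\le\beta^n\exp(O(\sqrt n))$. As $\beta<4.4$, this proves
Theorem~\ref{thm:main}.\qed

\section{A lower bound for the six-block construction}\label{sec:lower}
We first show that the cost of $\eb_1$ is attained. Put $N(n)=F(T_n;B^n)$.

\begin{lemma}\label{lem:lower}
We have $\lim_{n\to\infty}N(n)^{1/n}=\gamma$.
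\end{lemma}

\begin{proof}
The upper bound is given by $\eb_1$. For the lower bound, write
\[
 T_n=X\vee Y,\qquad Y=Y_1\vee Y_2,\qquad Y_1=W\vee Z,\qquad Z=Z_1\vee Z_2.
\]
Command $B$ always allows both ends of $T_n$. Start by deleting $X$ from
the left end and $W$ from the right end, interleaved in any way. These sets
have $n/2+O(1)$ and $n/8+O(1)$ points.

By Lemma~\ref{lem:join}, $Y$ now inherits $C$, so $Y_1$ and $Y_2$ inherit
$B$. Since $W$ is empty, $Z$ inherits $C$, and $Z_1$ and $Z_2$ inherit $B$.
These commands persist until the end. We may therefore peel each of
$Z_1,Z_2,Y_2$ under command $B$, again interleaved in any way. Their sizes
are $n/16$, $n/16$ and $n/4$, up to $O(1)$.

Let $\xi=\liminf\frac1n\log N(n)$, so that $0\le\xi\le G$, and write
$H(p_1,\dots,p_j)=-\sum p_i\log p_i$. Counting the two interleavings by
Stirling's formula gives
\[
 \xi\ge\tfrac58H\bigl(\tfrac45,\tfrac15\bigr)
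 +\tfrac38H\bigl(\tfrac16,\tfrac16,\tfrac23\bigr)+\tfrac38\xi.
\]
Hence
$\xi\ge\bigl(\log5-\frac85\log2\bigr)+\frac35\bigl(\log3-\frac13\log2\bigr)=G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemma~\ref{lem:six}, the $E_-$ point of an outer block can always be
deleted. Delete the three outer blocks in this way, with any interleaving.
From then on every inner block inherits $B$ or $A$, so the inner blocks can
be peeled under command $B$, again with any interleaving. The two
multinomial coefficients have product $3^{n-o(n)}$. Therefore
\[
 g(P_n)\ge3^{n-o(n)}N(\lfloor n/8\rfloor)^3=\beta^{n-o(n)}.
\]
Together with Theorem~\ref{thm:main}, this gives the limit.
\end{proof}

\section{Concluding remarks}
Although $\beta$ is the exact growth rate of $P_n$, it is not optimal for
$g(n)$. Cases 2--12 of Table~\ref{tab:cases} have some slack. Moving a
sufficiently small fraction of the points from the inner to the outer
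blocks changes only the coefficients in \eqref{eq:Lambda}. It lowers
$\Lambda$ in case 1 and keeps the other cases below it. Thus
$\limsup g(n)^{1/n}<\beta$. We chose the present proportions because they
give simple rates.

We have not determined the optimal base, nor whether $g(n)^{1/n}$
converges. It would be interesting to know whether some construction
achieves $g(n)=O(4^n)$.

\appendix
\section{Proof of Lemma~\ref{lem:six}}\label{sec:coordinates}
\subsection{The coordinates}
Each block has a centre $z$ and a basis $(u,v)$, and is embedded by
\[
 (x,y)\mapsto z+\varepsilon xu+\varepsilon^2yv.
\]
Its axis is $z+\mathbb Ru$, and $v$ points to the upper side. We take
\[
 O_0:\ z=(10,0),\ u=(-1,0),\ v=(0,1);\qquad
 I_0:\ z=(2,-1),\ u=(-1,5),\ v=(1,0).
\]
The data for arms $1$ and $2$ are obtained by applying, once and twice, the
linear map $(x,y)\mapsto(-y,x-y)$ of order three. So the centres of
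$O_1,O_2,I_1,I_2$ are $(0,10)$, $(-10,-10)$, $(1,3)$ and $(-3,-2)$. By
symmetry it suffices to examine $O_0$ and $I_0$.

The axis of $O_0$ is the horizontal coordinate axis, which gives the first
row of \eqref{eq:sides}. For $I_0$, write each of the other centres as
$z+su+tv$:
\begin{equation}\label{eq:st}
\begin{array}{c|ccccc}
 &O_0&O_1&I_1&I_2&O_2\\\hline
 (5s,5t)&(1,41)&(11,1)&(4,-1)&(-1,-26)&(-9,-69)\\
 s/|t|&\frac1{41}&11&4&-\frac1{26}&-\frac3{23}
\end{array}
\end{equation}
The signs of $t$ give the second row of \eqref{eq:sides}. The five ratios
$s/t$ are distinct and the outer centres form a triangle, so no three
centres are collinear. Also, no axis contains a second centre. Hence $P_n$
is in general position for small $\varepsilon$.

\subsection{Verification of command inheritance}
Fix the set of remaining points, and fix a nonempty block which is not the
only one. There are finitely many such choices, so it is enough to verify
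its rule for all sufficiently small $\varepsilon$.

Suppose first that all other nonempty blocks are below its axis. In the
coordinates of our block, a point of the block centred at $z+su+tv$ lies at
\[
 \bigl(\varepsilon^{-1}(s+o(1)),\ \varepsilon^{-2}(t+o(1))\bigr).
\]
Since $t<0$, it tends to infinity in the downward vertical direction. The
vertices of the upper hull of our block thus remain hull vertices. Any
other point of the block is strictly below an edge of this upper hull, and
lies in the triangle spanned by that edge and a point of another block. So
the block inherits $B$. Symmetrically, it inherits $C$ if all other
nonempty blocks are above its axis.

Now suppose that both sides are occupied, and let $Q$ be the convex hull of
the centres of the other nonempty blocks. A segment joining two of these
centres on opposite sides meets the axis at $z+su$ with $s\ne0$. Call this
a \emph{positive} or a \emph{negative crossing}, according to the sign of
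$s$. The intersection of $Q$ with the axis is the convex hull of the
crossings. If both kinds occur, then $z$ is interior to $Q$, and no point
of our block is a hull vertex.

Assume that all crossings are positive. Then $Q$ misses the ray
$z-\mathbb R_{\ge0}u$, so some linear functional is negative on $u$ and on
$Q-z$. For small $\varepsilon$, its unique maximum over the remaining
points is at the $E_-$ point $p$ of our block. Hence $p$ is a hull vertex.
Let $z',z''$ be two centres that give a crossing. The vectors $-u$, $z'-z$
and $z''-z$ positively span the plane. They are the limiting directions
from any other point of our block to $p$ and to points of those two blocks.
So no other point of our block is a hull vertex, and the block inherits
$E_-$. In the same way, it inherits $E_+$ if all crossings are negative.

For $O_0$ all crossings are positive, since the other centres have first
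coordinate less than $10$. For $I_0$, the sign of a crossing is the sign of
the sum of the two entries $s/|t|$ in \eqref{eq:st}. The pairs $O_0I_2$ and
$O_0O_2$ thus give negative crossings, and the other four pairs give
positive ones. With both sides occupied, it follows that all crossings are
positive exactly when $O_0$ or arm $2$ is empty, and all are negative
exactly when arm $1$ is empty. These are the rules of
Lemma~\ref{lem:six}.\qed

\end{document}
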